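\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\BG}{\mathrm{B}G}
\newcommand{\RStck}{\mathbf{RStck}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
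\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\End}{End}

\title{\bf Finiteness of the Equivariant TQFT for Character Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
González-Prieto, Hablicsek and Vogel constructed a lax monoidal TQFT that computes virtual classes of $G$-character stacks over $\BG$, and reduced it to a finite matrix for two solvable groups. We study for which complex groups such a reduction exists once the affine line is inverted. It exists for $\GL_2$, $\GL_3$, $\PGL_2$ and $\PGL_3$, for connected solvable groups, and for groups with commutative identity component. For $\GL_2$ we give a closed formula for the equivariant class in every genus.

On the other hand, a connected reductive group admits no such reduction unless it has type $A$ and connected centre. In particular there is none for $\SL_2$. The reason is that commutator length in norm-one groups of division algebras of a fixed prime degree is unbounded.
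\end{abstract}

\section{Introduction}

Fix a complex linear algebraic group $G$ and a closed orientable surface $\Sigma_g$. The homomorphisms $\pi_1(\Sigma_g)\to G$ are the points of the representation variety $R_G(\Sigma_g)$, and the character stack $\fX_G(\Sigma_g)$ is its quotient by conjugation. The virtual class
\[ [\fX_G(\Sigma_g)]\in \K(\RStck/\BG) \]
is the class of $R_G(\Sigma_g)$ as a $G$-variety, subject to the equivariant scissor relations only. It determines the classes of all fixed loci and of their twists by torsors, so it is much finer than the class of the underlying variety.

González-Prieto, Hablicsek and Vogel \cite{GHV} proved that these classes are computed by a lax monoidal Topological Quantum Field Theory (TQFT), which we denote by $Z$. For surfaces, one starts from the class $\delta\in\K(\RStck/[G/G])$ of a disc and applies $g$ times the operator $Z(L)$ of the genus one tube $L$. A single finite matrix governs all genera exactly when these iterates span a finitely generated module. In \cite{GHV} such a matrix is found by hand for $\mathrm{AGL}_1$ and for $\GG_m\rtimes\ZZ/2\ZZ$.

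\subsection*{Finiteness of the TQFT}

Let $q$ be the class of the affine line with trivial action, and put
\[ \Lambda=\ZZ[q^{\pm1}],\qquad \cR_G=\K(\RStck/\BG)[q^{-1}],\qquad \cH_G=\K(\RStck/[G/G])[q^{-1}]. \]
No vector bundle relations are imposed, so taking fixed loci is still well defined. We say that the TQFT of $G$ is \emph{finite} if the $\cR_G$-submodule of $\cH_G$ spanned by the elements $Z(L)^g(\delta)$, $g\ge0$, is finitely generated.

\begin{introthm}\label{thm:A}
Let $G$ be a complex linear algebraic group.
\begin{enumerate}
\item[(i)] Suppose that $G$ is connected reductive, with connected centre and with all simple factors of type $A_1$ or $A_2$, or that $G$ is connected solvable. Then the TQFT is finite, and the classes $[\fX_G(\Sigma_g)]\in\cR_G$ satisfy a linear recurrence with coefficients in $\Lambda$. The TQFT is also finite whenever $G^0$ is commutative.
\item[(ii)] Suppose that $G$ is connected reductive, and has either a disconnected centre or a simple factor not of type $A$. Then the TQFT is not finite, even after inverting $[G/G]$ and all nonzero elements of $\Lambda$.
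\end{enumerate}
\end{introthm}

Both groups treated in \cite{GHV} fall under (i). The theorem settles every simple group other than $\PGL_n$ with $n\ge4$, and every connected reductive group of semisimple rank at most two. We have not been able to decide the remaining connected reductive groups, namely those of type $A$ with connected centre and a factor of rank at least three. Note also that (ii) concerns the module spanned by the tubes. It does not exclude a recurrence for the closed surfaces alone.

Finite generation appears as a hypothesis in the arithmetic--geometric correspondence of \cite{GHV2}. Finite matrices have been computed in non-equivariant theories for triangular groups of small rank \cite{HV} and for $\SL_2$ \cite{GP,Vo}. Those theories do not compute the class over $\BG$, and (ii) shows that for $\SL_2$ they have no counterpart inside the TQFT of \cite{GHV}.

\subsection*{$\GL_2$-character stacks}

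For $\GL_2$ the method gives a closed formula. To our knowledge, it is the first computation of the class over $\BG$ for a connected non-solvable group. For $g\ge1$, consider the integer polynomials
\begin{align*}
\alpha_g&=(q-1)^{2g}(q^3-q)\Big((q^3-q)^{2g-2}+(q^2-1)^{2g-2}+\tfrac{q-2}{2}(q^2-q)^{2g-2}+\tfrac q2(q^2+q)^{2g-2}\Big),\\
\beta_g&=\frac{(q^4-1)^{2g}+q^3(q^3-q)^{2g}}{q^3+1}.
\end{align*}

\begin{introthm}\label{thm:B}
Let $G=\GL_2$, and invert $q^2-1$ and $q^3-1$ in $\cR_G$. Then, for $g\ge1$,
\[ [\fX_G(\Sigma_g)]=(1-E)\,[G/G]^{2g}+E\Big(\beta_g+\frac{\alpha_g-\beta_g}{q+1}\,[\PP^1/G]\Big),\qquad
E=\frac{([\mathfrak{sl}_2/G]-1)([\mathfrak{sl}_2/G]-q)}{(q^3-1)(q^3-q)}. \]
\end{introthm}

The polynomial $\alpha_g$ is Frobenius' point count. The polynomial $\beta_g$ comes from quaternion division algebras, and is invisible over finite fields.

\subsection*{Commutators in division algebras}

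Division algebras are also behind Theorem \ref{thm:A}(ii). A field is \emph{$p$-special} if all its finite extensions have $p$-power degree.

\begin{introthm}\label{thm:C}
For every prime $p$ and every $r\ge1$, there are a $p$-special field $K\supset\CC$ and a central simple $K$-algebra $D$ of degree $p$ such that some element of $[\SL_1(D),\SL_1(D)]$ is not a product of $r$ commutators of $\SL_1(D)$.
\end{introthm}

\section{The genus tube as a convolution}

Unless stated otherwise, fields contain $\CC$. We write $[A,B]=ABA^{-1}B^{-1}$. An element is called \emph{integral} if it is a root of a monic polynomial over $\Lambda$.

The module $\cH_G$ is spanned by the classes $[X,f]$ of $G$-varieties with an equivariant map $f\colon X\to G$. Multiplication in $G$ gives it a convolution product with unit $\delta$. This product is commutative, as the isomorphism $(x,y)\mapsto(f(x)y,x)$ shows. Let $h=h_G$ be the class of the commutator map $G^2\to G$. The fibre of $h^g$ at $1$ is $[\fX_G(\Sigma_g)]$.

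By \cite[Section 4.3]{GHV}, the operator $Z(L)$ sends $[X,f]$ to $X\times G^3$ with the map $(x,A,B,k)\mapsto kf(x)[A,B]k^{-1}$. The substitution $(x,A,B)\mapsto(kx,kAk^{-1},kBk^{-1})$ shows that $Z(L)$ is multiplication by $[G/G]\,h$. Hence the TQFT is finite if and only if $[G/G]\,h$ is a root of a monic polynomial over $\cR_G$. This holds in particular when $h$ is such a root.

\subsection{Motivic functions}

For a variety $S$ over a field $K$, let $\cF(S)=\K(\mathbf{Var}/S)[q^{-1}]$, and let $\cF^{\exp}(S)$ be the corresponding ring of varieties with exponentials. We use the following facts from \cite[Section 1.1]{CL}.
\begin{itemize}
\item The map $\cF(S)\to\cF^{\exp}(S)$ is injective.
\item An element vanishes if its fibres over all scheme-theoretic points vanish. More generally, an identity over a point spreads out to a dense open subset of its closure.
\item With $\psi$ the formal additive character, $\sum_{v\in V}\psi(\xi(v))=0$ for every nonzero linear form $\xi$ on a vector space $V$.
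\end{itemize}
Sums over a variety denote push-forwards.

For a linear algebraic $K$-group $C$, we give $\cF(C)$ and $\cF^{\exp}(C)$ the convolution product, and regard points of $C$ as elements of these rings. Put
\[ h_C=\sum_{A,B\in C}[A,B]. \]
If $C=\cA^\times$ for a finite-dimensional algebra $\cA$, we also use $\bar h_\cA=\sum_{A,B\in C/\GG_m}[A,B]$, so that $h_C=(q-1)^2\bar h_\cA$. These elements are invariant under conjugation, hence central. For a unipotent subgroup $V$, the element $e_V=q^{-\dim V}\sum_{v\in V}v$ is idempotent.

\begin{lemma}\label{lem:handle}
For every idempotent $e\in\cF^{\exp}(C)$,
\[ h_C\,e=\sum_{A,B\in C}(eAe)(eBe)(eA^{-1}e)(eB^{-1}e). \]
The same holds for $\bar h_\cA$, with the sum taken over $C/\GG_m$.
\end{lemma}

\begin{proof}
Given points $u,v,w$, substitute $A\mapsto Awv$ and $B\mapsto(wvu)^{-1}Bw$. This turns $AuBvA^{-1}wB^{-1}$ into $[A,B]wvu$. Integrate each of $u,v,w$ against $e$, and multiply by $e$ on both sides.
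\end{proof}

\subsection{Passing to the identity component}

The next proof uses the stabilization argument of Dunfield and Thurston \cite{DT}.

\begin{lemma}\label{lem:components}
In $\cF(C)$, the element $h_C$ is a root of a monic polynomial over $\ZZ[h_{C^0}]$. The same holds for $h_G$ and $h_{G^0}$ in $\cH_G$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of geometric components, and $m=|\Gamma|$. Take a surface of genus $g\ge2m$ with one boundary circle, and a homomorphism $\rho$ from its fundamental group to $\Gamma$.

Consider $m$ disjoint simple closed curves with connected complement. Cut along them, and choose standard loops $x_1,\dots,x_m$ around one side of each. Every product $x_i\cdots x_j$ is represented by a nonseparating simple closed curve. By the pigeonhole principle, one of these curves lies in $\ker\rho$.

Doing this $m$ times, and cutting along the resulting curve each time, gives disjoint curves $a_1,\dots,a_m$ in $\ker\rho$ with connected complement. Do it once more for a dual system $b_1,\dots,b_m$, choosing the tails of the loops to avoid the $a_k$. We get a curve in $\ker\rho$ that meets some $a_j$ exactly once. So $\rho$ is trivial on a one-holed torus. A homeomorphism fixing the boundary moves this torus to the last handle.

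Now split $C^{2g}\to C$ into pieces according to the Galois orbits on $\Gamma^{2g}$. In the case of $\cH_G$, use conjugation orbits instead. By the above, for $g\ge2m$ each piece is isomorphic over $C$ to the convolution of a piece of genus $g-1$ with $h_{C^0}$. Thus all powers of $h_C$ lie in one finitely generated module over the Noetherian ring $\ZZ[h_{C^0}]$.
\end{proof}

\section{Reduction to twisted centralizers}

Let $X_K$ be a homogeneous space of $G$ over a field $K$. Choose $x\in X_K(\bar K)$, with stabilizer $H$. For each $\sigma\in\mathrm{Gal}(\bar K/K)$, choose $g_\sigma$ with $g_\sigma\sigma(x)=x$. This element is unique up to $H$, so $c\mapsto g_\sigma\sigma(c)g_\sigma^{-1}$ is a Galois action on $\Cent_G(H)$. We call the resulting $K$-group $C$ a \emph{twisted centralizer} of $G$. The embedding
\[ \iota\colon X_K\times C\to X_K\times G,\qquad (gx,c)\mapsto(gx,gcg^{-1}), \]
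is defined over $K$, and is equivariant for the trivial action on $C$. Its image consists of the pairs $(y,c)$ such that $c$ centralizes the stabilizer $G_y$.

The induction on stabilizers below is in the spirit of Behrend and Ronagh's study of the inertia operator \cite{BR}.

\begin{proposition}\label{prop:local}
If $h_C$ is integral for every twisted centralizer $C$ of $G$, then $h_G\in\cH_G$ is integral.
\end{proposition}

\begin{proof}
Let $\cJ\subset\cH_G$ be the ideal of elements killed by $P(h)$ for some monic $P\in\Lambda[t]$. We show that $\cJ$ contains every $[X,f]$, and hence $\delta$.

Define the size of an algebraic group to be the pair (dimension, number of components), ordered lexicographically. A proper subgroup has smaller size, and the stabilizers on $X$ have finitely many sizes. We use induction on the largest of these sizes, and then Noetherian induction on $X$. So we may replace $X$ by any nonempty invariant open subset.

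By Rosenlicht's theorem we may assume that there is a geometric quotient $X\to S$ with $S$ irreducible. Its generic fibre defines a twisted centralizer $C$, and $P(h_C)=0$ for some monic $P$. After shrinking $S$, the group $C$, the map $\iota$ and this relation all extend over $S$. Pulling back to $X$ and multiplying by $f$ defines a $\Lambda$-linear map
\[ \Phi\colon\cF(C)\to\cH_G,\qquad [Y\to C]\mapsto[X\times_SY\to X\times_SC\xrightarrow{\iota}X\times G\to G]. \]

The class $[X,f]\,h^g$ is represented by $X\times G^{2g}$. A point $(y,\rho)$ outside $X\times_SC^{2g}$ has a stabilizer strictly contained in $G_y$. By induction, $[X,f]\,h^g\equiv\Phi(h_C^g)$ modulo $\cJ$. Therefore $[X,f]\,P(h)\in\cJ$, and so $[X,f]\in\cJ$.
\end{proof}

\section{Groups with finite TQFT}

\subsection{Solvable groups}

\begin{proposition}\label{prop:solvable}
If $C^0$ is split solvable over $K$, then $h_C$ is integral.
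\end{proposition}

\begin{proof}
We use induction on $\dim C$, over all fields at once. By Lemma \ref{lem:components} we may assume that $C$ is connected. If $C$ is commutative, then $h_C=[C]^2\delta$ with $[C]\in\Lambda$. Otherwise $C$ has a normal vector subgroup $V$ that either has dimension two, or has dimension one and is not central.

For $\xi\in V^*$, put $e_\xi=q^{-\dim V}\sum_v\psi(\xi(v))\,v$. These are orthogonal idempotents with sum $\delta$, and $Ae_\xi A^{-1}=e_{A\xi}$. So $e_\xi Ae_\xi=0$ unless $A$ lies in the stabilizer $C_\xi$. Lemma \ref{lem:handle} gives $h_Ce_\xi=h_{C_\xi}e_\xi$.

Let $W=\ker\xi$ and $\pi\colon C_\xi\to C_\xi/W$. By the choice of $V$, we have $\dim C_\xi/W<\dim C$. Hence $\pi_!h_{C_\xi}=q^{2\dim W}h_{C_\xi/W}$ is a root of some monic $P$. The map $\pi_!$ is a ring homomorphism, and $\varphi\, e_W=q^{-\dim W}\pi^*\pi_!\varphi$ for all $\varphi$. Since $e_\xi=e_We_\xi$, we get $P(h_C)e_\xi=0$.

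By spreading out and Noetherian induction, a single $P$ works for all $\xi$. Summing over $\xi$ gives $P(h_C)=0$.
\end{proof}

\subsection{Matrix algebras}

The first step of the next proof is close to Mellit's cell decomposition \cite{Me}. The last step is a motivic form of the Whittaker expansion of cuspidal functions.

\begin{proposition}\label{prop:split}
For $n=2,3$, the element $\bar h=\bar h_{M_n}\in\cF(\GL_n)$ is integral.
\end{proposition}

\begin{proof}
Let $T$ be the diagonal torus, $U$ the upper unitriangular group, and $N=\dim U$. We treat $n=2$ before $n=3$.

\emph{Step 1: a monic polynomial in $\bar h$ kills $e_U$.} For a permutation matrix $w$, put $\tau_w=e_Uwe_U$. Then $\tau_v\tau_w=\tau_{vw}$ when lengths add, and $t\tau_w=\tau_w\,w^{-1}tw$ for $t\in T$. For a simple reflection $s$, the Bruhat decomposition of $\GL_2$ gives
\[ \tau_s^2=q^{-1}e_U+q^{-1}\tau_s\sum_{x\in\GG_m}\mathrm{diag}(x,-x^{-1}), \]
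with the diagonal matrix placed in the block of $s$. By Lemma \ref{lem:handle} and the Bruhat decomposition, $\bar he_U$ is a $\Lambda$-linear combination of the elements $\tau_v\tau_w\tau_{v^{-1}}\tau_{w^{-1}}[\varphi_{v,w}]$, for certain homomorphisms $\varphi_{v,w}\colon(T/\GG_m)^2\to T$.

Let $\mathcal T\subset\cF(T)$ be the commutative $\Lambda$-algebra generated by the Weyl conjugates of the $[\varphi_{v,w}]$, the classes of the coroots, and the diagonal sign matrices. A homomorphism $\varphi\colon\GG_m^k\to T$ satisfies $[\varphi]^2=(q-1)^k[\varphi]$, so $\mathcal T$ is finite over $\Lambda$. Thus $\sum_w\tau_w\mathcal T$ is a finite $\Lambda$-algebra, and it contains $\bar he_U$.

\emph{Step 2: a monic polynomial in $\bar h$ kills $e_V$ for the unipotent radical $V$ of every proper parabolic.} Only $n=3$ needs proof. By duality and conjugation, we may take the stabilizer $G_\ell$ of a fixed line $\ell$. Let $z$ be the polynomial in $\bar h$ from Step 1. Being central, it kills all conjugates of $e_U$.

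If $A\notin G_\ell$, then $V\cdot(AVA^{-1}\cap G_\ell)$ is the maximal unipotent subgroup of the flag $\ell\subset\ell+A\ell$. So $ze_VAe_V=0$. Since $G_\ell/\GG_m=V\rtimes\GL_2$, Lemma \ref{lem:handle} gives $z\bar he_V=q^4z\,h_{\GL_2}e_V$. The element $h_{\GL_2}$ is integral by the case $n=2$, and the claim follows.

\emph{Step 3.} Let $z$ now be the polynomial in $\bar h$ from Step 2. Put $\chi(u)=\sum_i u_{i,i+1}$ and $e=q^{-N}\sum_{u\in U}\psi(\chi(u))u$. Let $Q_n\subset\GL_n$ consist of the matrices with last row $(0,\dots,0,1)$. We claim that
\begin{equation}\label{eq:whittaker}
z\sum_{A\in Q_n}AeA^{-1}=q^Nz.
\end{equation}
For $n=2$, the sum equals $q(\delta-e_U)$. For $n=3$, write $Q_3=V\rtimes\GL_2$ and $\xi=\chi|_V$. The stabilizer of $\xi$ in $\GL_2$ is $Q_2$, and the sum over $Q_2$ equals $q(\delta-e_{U\cap\GL_2})e_\xi$. As $(U\cap\GL_2)\ker\xi$ is the radical of a parabolic, multiplying by $z$ leaves $qze_\xi$. Summing over $\GL_2/Q_2=V^*\setminus\{0\}$ gives $qz(\delta-e_V)=qz$. The group $V$ commutes with $e$ and contributes $q^2$. This proves \eqref{eq:whittaker}.

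It follows that $\Theta=\sum_{A\in\PGL_n}AeA^{-1}$ satisfies $z\Theta=cz$, where $c=q^N[\PP^{n-1}]$.

The ring $e\,\cF^{\exp}(\GL_n)\,e$ is commutative over every field, by the argument of Gelfand and Graev. Indeed, reflection in the antidiagonal is an anti-automorphism preserving $U$ and $\chi$. Inspecting the at most six permutations shows that a monomial matrix $m$ is either fixed by it, or satisfies $\chi(u)\ne\chi(m^{-1}um)$ on some root subgroup of $U\cap mUm^{-1}$. In the second case $eme=0$. By the Bruhat decomposition, the anti-automorphism fixes the whole ring.

Lemma \ref{lem:handle} now gives $\bar he=(e\Theta e)^2$, so $z(\bar h-c^2)e=0$. Conjugating by $A\in Q_n$ and summing, we get $z(\bar h-c^2)=0$ from \eqref{eq:whittaker}.
\end{proof}

\subsection{Central simple algebras}

Let $\cA$ be a central simple $K$-algebra of degree $n\in\{2,3\}$. Over any extension of $K$, it is either split or a division algebra. Let $\cI$ be the ideal spanned by the varieties all of whose residue fields split $\cA$. This condition says that the strata of some stratification map to the Severi--Brauer variety. It therefore spreads out, and congruences modulo $\cI$ can be checked pointwise. Write $\one$ for the class of $\SL_1(\cA)\subset\cA^\times$.

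\begin{lemma}\label{lem:anisotropic}
There are $c,\lambda\in\ZZ[q]$ such that $\bar h_\cA\equiv c\one+\lambda\delta$ modulo $\cI$. For $n=2$ one can take $c=(q+1)(q^2+q+1)$ and $\lambda=q^2(q+1)^2$.
\end{lemma}

\begin{proof}
The fibre over a point $\gamma^{-1}\in\SL_1(\cA)$ consists of the invertible $x,y\in\PP(\cA)$ with $yx=\gamma xy$. Modulo $\cI$, we may assume that $\cA$ is a division algebra over every residue field that occurs. Invertibility is then automatic.

If $\gamma=1$ and $x$ is central, then $y$ ranges over $\PP^{n^2-1}$. In all other cases, by Skolem--Noether, $y$ ranges over a $\PP^{n-1}$ if $x$ and $\gamma x$ have the same reduced characteristic polynomial, and there is no solution otherwise. So the fibre at $1$ is congruent to $[\PP^{n^2-1}]+([\PP^{n^2-1}]-1)[\PP^{n-1}]$. For $\gamma\neq1$ the fibre is congruent to $[\PP^{n-1}][X_\gamma]$, where $X_\gamma\subset\PP(\cA)$ is the locus on which the two polynomials agree.

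For $n=2$, the locus $X_\gamma$ is the plane $\Trd((\gamma-1)x)=0$, which gives the stated values. For $n=3$, it is the quadric $\Trd((\gamma x)^2-x^2)=0$ in the hyperplane $\Trd((\gamma-1)x)=0$. It suffices to show that this $8$-dimensional form is hyperbolic, for then $[X_\gamma]$ is a polynomial in $q$ independent of $\gamma$.

Over an algebraic closure, $\gamma=\mathrm{diag}(\gamma_1,\gamma_2,\gamma_3)$ with $\gamma_i\ne1$ and $\gamma_1\gamma_2\gamma_3=1$. Put $b_i=(\gamma_i-1)x_{ii}$ and $c_i=(\gamma_i+1)/(\gamma_i-1)$. The form is
\[ 2\sum_{i<j}(\gamma_i\gamma_j-1)x_{ij}x_{ji}+\sum_i c_ib_i^2\qquad\text{on}\quad b_1+b_2+b_3=0. \]
The binary part has determinant $c_1c_2+c_1c_3+c_2c_3$. This equals $-1$, because $\prod(c_i+1)=\prod(c_i-1)$. So the form is nondegenerate.

By Springer's theorem, hyperbolicity can be checked over a cubic extension. We may thus assume that $\cA=M_3$ and $\gamma=\gamma_1\oplus\gamma'$, with $\gamma'$ of size two. Choose a nonzero column $v$ and a nonzero row $w$ with $w(\gamma_1\gamma'-1)v=0$, and consider the matrices
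\[ x=\begin{pmatrix}a&*\\0&x'\end{pmatrix},\qquad x'v=\gamma_1av,\qquad w\gamma'x'=aw. \]
For each $a$, the two conditions are compatible and leave one free parameter in $x'$. So these matrices form a $4$-dimensional space. For $a\ne0$, both $x$ and $\gamma x$ have eigenvalues $a$, $\gamma_1a$ and $\det(x')/(\gamma_1a)$. Hence the space lies in the hyperplane and is totally isotropic.
\end{proof}

\begin{proposition}\label{prop:csa}
The element $\bar h_\cA$ is integral.
\end{proposition}

\begin{proof}
Let $P$ be the polynomial of Proposition \ref{prop:split}. If all residue fields of $Y$ split $\cA$, then $P(\bar h_\cA)$ vanishes after base change to $Y$. So $P(\bar h_\cA)$ kills $\cI$.

Put $\mu=[\PP^{n^2-1}]^2$. We have $\bar h_\cA\one=[\cA^\times/\GG_m]^2\one\equiv\mu\one$ modulo $\cI$. By Lemma \ref{lem:anisotropic}, it follows that $P(\bar h_\cA)(\bar h_\cA-\mu)(\bar h_\cA-\lambda)=0$.
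\end{proof}

\subsection{Proof of Theorem \ref{thm:A}(i)}

If $G^0$ is commutative, then $h_{G^0}=[G^0/G]^2\delta$, and Lemma \ref{lem:components} gives finiteness. In the other two cases we prove that $h_G$ is integral, which also gives the recurrence. By Proposition \ref{prop:local} and Lemma \ref{lem:components}, it suffices to show that $h_{C^0}$ is integral for each twisted centralizer $C$.

Let $G$ be connected solvable. Then $C$ maps to the split torus $G/R_u(G)$ with unipotent kernel, so Proposition \ref{prop:solvable} applies.

Let $G$ be reductive with connected centre $\cZ$ and $G/\cZ=\prod\PGL_{n_i}$, where $n_i\le3$. Let $C$ be attached to the stabilizer $H$. The Galois action defining $C$ also defines $K$-forms $\cA_i$ of the algebras $M_{n_i}(\bar K)^H$. Comparing Lie algebras gives $C^0/\cZ=\prod\cA_i^\times/\GG_m$. The homomorphisms $\SL_{n_i}\to G$ restrict to $K$-homomorphisms $\pi_i$ from the determinant one subgroups of the $\cA_i^\times$ to $C$, with commuting images. Since $\cZ$ is a split torus,
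\[ h_{C^0}=[\cZ]^2\prod_i(\pi_i)_!\,\bar h_{\cA_i}. \]
It remains to see that $\bar h_\cA$ is integral for $\cA=\cA_i$. Note that $\cA_{\bar K}$ is a commutant in $M_{n_i}(\bar K)$, so it equals its double commutant.

Suppose that $\cA_{\bar K}$ contains a conjugate of the diagonal algebra. Then its commutant is diagonal, so $\cA_{\bar K}$ is block diagonal. Thus $\cA$ is central simple, or the product of $K$ and a quaternion algebra, or étale. Proposition \ref{prop:csa} covers the first two cases. In the third, $\bar h_\cA=[\cA^\times/\GG_m]^2\delta$. Here $\cA^\times/\GG_m$ is the complement of a pair of points in $\PP^1$ or of a triangle in $\PP^2$. Its class is a $\Lambda$-linear combination of classes of finite étale schemes, and these are integral because Burnside rings are finite over $\ZZ$.

Otherwise, the semisimple quotient of $\cA_{\bar K}$ is either $\bar K$, or $\bar K^2$ with the two factors occurring in $\bar K^3$ with different multiplicities. The Galois group cannot exchange these factors. So $\cA^\times=\GG_m\times C'$ with $C'$ split solvable, and $\bar h_\cA=h_{C'}$ is integral by Proposition \ref{prop:solvable}. \qed

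\section{$\GL_2$-character stacks}

In this section $G=\GL_2$. We begin with the underlying variety.

\begin{lemma}\label{lem:alpha}
We have $[R_G(\Sigma_g)]=\alpha_g$ in $\K(\mathbf{Var}_\CC)[q^{-1}]$.
\end{lemma}

\begin{proof}
Let $B_\ell\subset\SL_2$ be the stabilizer of a line $\ell$, and $U_\ell$ its unipotent radical. Put $\bB=\sum_\ell[B_\ell]$ and $\bU=\sum_\ell[U_\ell]$ in $\cF(\SL_2)$. We claim that
\begin{equation}\label{eq:gl2}
\bar h_{M_2}=(q^3+1)\one-\bB-2q^2\bU+q^2(q+1)^2\delta.
\end{equation}
The fibre over $\gamma^{-1}$ is a sum over the $x\in\PGL_2$ for which $\gamma x$ is conjugate to $x$. A nonscalar $x$ has weight $q+1-[(\PP^1)^x]$.
\begin{itemize}
\item If $\gamma$ is not unipotent, then $x$ ranges over the complement of a split conic in the plane $\mathrm{tr}((\gamma-1)x)=0$. Those $x$ fixing a given $\ell$ have class $q$ if $\gamma\ell=\ell$, and $q-1$ otherwise. The total is $q^3+1-[(\PP^1)^\gamma]$.
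\item If $\gamma\ne1$ is unipotent, then $x$ fixes the same line. The semisimple $x$ contribute $q(q-2)(q-1)$ and the unipotent ones $(q-2)q$. The total is $q^2(q-2)$.
\item If $\gamma=1$, the total is $(q^3-q)+(q+1)(q^3-q^2)=(q+1)(q^3-q)$.
\end{itemize}
This proves \eqref{eq:gl2}. For $\ell'\ne\ell$ we have $B_\ell B_{\ell'}=B_\ell U_{\ell'}=\{\gamma:\gamma\ell'\ne\ell\}$. Moreover, each $\gamma\notin B_\ell$ lies in $U_\ell U_{\ell'}$ for exactly one $\ell'$. Hence
\[ \bB\bU=(q^2-1)\one+(q+1)\bB,\qquad \bB^2=(q-1)\bB\bU,\qquad \bU^2=(q+1)\one-\bB+2q\bU. \]
So the $\ZZ[q]$-span of $\one,\bB,\bU,\delta$ is a ring, and the fibre of $h_G^g$ at $1$ is a polynomial in $q$.

The same identities hold for functions on $\SL_2(\FF_q)$. The polynomial is therefore given by Frobenius' formula $|G(\FF_q)|^{2g-1}\sum_\chi\chi(1)^{2-2g}$. The character degrees $1$, $q$, $q+1$, $q-1$ occur $q-1$, $q-1$, $\binom{q-1}2$, $\binom q2$ times respectively, which gives $\alpha_g$.
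\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For a $\PGL_2$-variety $Y$ and a quaternion algebra $\cA$, let $Y_\cA$ be the corresponding twisted form. Let $X$ be a free $\PGL_2$-variety. After stratifying, $X$ is a torsor over a variety $S$. Then $X\times Y$ is the pullback of $(X\times Y)/\PGL_2\to S$, whose fibres are of the form $Y_\cA$. Consequently, a $\Lambda$-linear combination of classes whose twists all vanish annihilates $[X/G]$.

Let $F$ be the variety of linearly independent pairs in $\mathfrak{sl}_2$. Its class is the numerator of $E$, and each $[F_\cA]$ equals the denominator. So $(1-E)[X/G]=0$ for every free $X$. Two noncommuting matrices have only scalars in their common centralizer. Hence $F$ and $G^{2g}\setminus R$ are free, where $R=R_G(\Sigma_g)$. This gives
\[ (1-E)[\fX_G(\Sigma_g)]=(1-E)[G/G]^{2g}. \]

In the notation of Lemma \ref{lem:anisotropic} and Proposition \ref{prop:csa}, we have $\mu-\lambda=(q^3+1)c$. Modulo $\cI$, therefore,
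\[ [R_\cA]\equiv(q-1)^{2g}\Big(\lambda^g+c\,\frac{\mu^g-\lambda^g}{\mu-\lambda}\Big)=\beta_g. \]
The class of the conic $\PP^1_\cA$ acts on $\cI$ as $q+1$. Its residue fields split $\cA$, so it kills $[R_\cA]-\alpha_g$ by Lemma \ref{lem:alpha}. Hence
\[ (q+1)([R_\cA]-\beta_g)=[\PP^1_\cA]([R_\cA]-\beta_g)=(\alpha_g-\beta_g)[\PP^1_\cA]. \]
Apply the first paragraph with $X=F$. We obtain
\[ E[\fX_G(\Sigma_g)]=E\Big(\beta_g+\frac{\alpha_g-\beta_g}{q+1}[\PP^1/G]\Big), \]
and adding the two parts gives the theorem.
\end{proof}

\section{Commutators in division algebras}

The proof of Theorem \ref{thm:C} is modelled on the theory of sums of squares. A statement of Artin--Schreier type shows that an element is a product of commutators. An argument of Borsuk--Ulam type, as in \cite{DLP}, shows that many commutators are needed.

\subsection{Abelian quotients and valuations}

Fix a primitive $p$-th root of unity $\zeta$. The cyclic algebra $(a,b)$ has generators $i,j$ with $i^p=a$, $j^p=b$ and $ji=\zeta ij$. The next proof adapts the method of rigid elements \cite{AEJ}. For the related construction of valuations from finite quotients of $D^\times$, see \cite{ERS}.

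\begin{proposition}\label{prop:rigid}
Let $K$ be $p$-special, $D=(a,b)$ and $S=\SL_1(D)$. Suppose that $v(b)\in p\,v(K^\times)$ for every valuation $v$ of $K$. Then every $\gamma\in S\cap K[i]$ has a positive power in $[S,S]$.
\end{proposition}

\begin{proof}
If $D$ is split, then $S$ is perfect. So let $D$ be a division algebra, and suppose that $\gamma\ne0$ in $S^{\mathrm{ab}}\otimes\CC$. The abelian group $D^\times/K^\times S$ is killed by $p$ and acts on this space. The localizations of its complex group algebra at maximal ideals are all equal to $\CC$, and $\gamma$ survives in one of them. Hence there are homomorphisms $\eps\colon D^\times/K^\times S\to\mu_p$ and $f\colon S\to\CC$ with
\[ f(xsx^{-1})=\eps(x)f(s),\qquad f(\gamma)\ne0. \]
Since $\prod_{k=0}^{p-1}j^k\gamma j^{-k}=1$, we have $\eps(j)\ne1$.

Let $E=\ker\eps\subset D^\times$. In $E/\ker f$, commutators lie in the central torsion-free subgroup $S/\ker f$, and $p$-th powers are central. So this group is abelian, and $\ell(x)=f(x^p/\Nrd x)$ is a homomorphism $E\to\CC$. It satisfies $\ell(yxy^{-1})=\eps(y)\ell(x)$. Its kernel $N$ is normal in $D^\times$, contains $K^\times$, and does not contain $\gamma$. We deduce five properties.

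\medskip
(1) \emph{In $D^\times/N$, the centralizer of a nontrivial element of $E/N$ lies in $E/N$.} This follows from the formula for $\ell(yxy^{-1})$.

\medskip
(2) \emph{If $\eps(x)=\eps(y)$ and $xN\ne yN$, then $\eps(x\pm y)=\eps(x)$.} Indeed, $1\pm x^{-1}y$ is nonzero and commutes with $x^{-1}y$.

\medskip
(3) \emph{Given finitely many cosets of $N$, there are $t,t'\in E$ outside them with $t+t'=1$ and $tN\ne t'N$.} By (1) we have $K(\gamma)^\times\subset E$, and this group has infinite image under $\ell$. Polynomials of degree less than $p$ split over $K$. So each element of the group is a constant times fewer than $p$ factors $\gamma+c$ with $c\in K$. These factors therefore meet infinitely many cosets. Take $t=(\gamma+c)/(c-c')$ and $t'=(\gamma+c')/(c'-c)$ for suitable $c,c'$.

\medskip
(4) \emph{If $\eps(x)\neq\eps(y)$, then $x+y\in xN\cup yN$.} For $x\notin E$, call $t\in E$ \emph{bad for $x$} if $x+t\notin xN\cup tN$. By (2), this means that $\eps(x+t)\notin\{1,\eps(x)\}$.

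Suppose that $t,t'$ are bad, $tN\ne t'N$ and $\eps(x+t)=\eps(x+t')$. Applying (2) twice gives first $t-t'\in E$ and then $(x+t)N=(x+t')N$. Modulo $N$, the element $1+x^{-1}t\notin E$ thus commutes with $x^{-1}t$ and with $x^{-1}t'$, hence with $t^{-1}t'$. This contradicts (1). So the bad elements lie in finitely many cosets.

Suppose that $1$ is bad for $x$, and put $z=x+1\notin E$. Choose $t,t'$ as in (3), with $t$ not bad for $x$ and $-t'$ not bad for $z$. Then $x+t=z-t'$ lies in $(xN\cup tN)\cap(zN\cup t'N)$, which is empty. This proves (4) for $y=1$, and the general case follows by translation.

\medskip
Put $M=\{x\in D^\times\setminus E:1+x\in N\}$. By (4), for each $x\notin E$ one of $x,x^{-1}$ lies in $M$.

\medskip
(5) \emph{If $t,t'\in E$ and $t,t',t-t'$ lie in three distinct cosets of $N$, then $tM=t'M$.} By symmetry, it suffices to exclude $x\in tM\setminus t'M$. Such an $x$ has $x+t\in tN$ and $x+t'\in xN$. But (2) and (4) put $x+t=(x+t')+(t-t')$ in $xN\cup(t-t')N$.

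\medskip
Let $U$ be the group $\{u\in E:uM=M\}$. By (3), fix $t+t'=1$ with $1,t,t'$ in distinct cosets. Applying (5) to the pairs $(1,t)$, $(1,t')$ and $(t,-t')$ shows that $t,t',-1\in U$. For $x\in M=t'M$ we have $(1+x)-t=t'+x\in t'N$. So (5) applies to $(1+x,t)$, and $1+M\subset U$. It follows that $U+M\subset U$.

Let $\fm$ be the additive group generated by $M=-M$. Then $1+\fm\subset U$, so $1\notin\fm$. The identity $xy=(1+x)y-y$ shows that $\fm$ is closed under multiplication. Thus $\fm\cap K$ is a proper ideal of the ring $\ZZ+(\fm\cap K)$. By Chevalley's extension theorem, some valuation $v$ of $K$ is positive on $\fm\cap K$.

For every $c\in K^\times$, one of $(cj)^{\pm1}$ lies in $M$. So one of $(c^pb)^{\pm1}$ lies in $\fm\cap K$, and $v(c^pb)\ne0$. This contradicts the hypothesis on $b$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

We construct $K$ from a Godeaux--Serre variety. Put $d=2rp^2$ and take $n>2d+3$. As $\SL_n(\ZZ)$ is Zariski dense in $\SL_n$, it contains a matrix $(m_{kl})$ whose minors are all nonzero. The equations
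\[ x_k^p=\sum_{l=1}^n m_{kl}\,y_l^p\qquad(k=1,\dots,n) \]
define a complete intersection $Y\subset\PP^{2n-1}_\CC$ of dimension $n-1$. It is smooth, because the condition on minors forces each point to have more than $n$ nonzero coordinates. The group $\mu_p$ acts freely on $Y$ by scaling the $x_k$.

Let $W=Y/\mu_p$, and let $\theta$ be the first Chern class of the line bundle associated with the torsor $Y\to W$. The ring $H^*(\mathrm B\mu_p,\FF_p)$ injects into $H^*_{\mu_p}(\PP^{2n-1},\FF_p)$, since the projective space has a fixed point. The Lefschetz hyperplane theorem then gives
\begin{equation}\label{eq:theta}
\theta^{d+1}\ne0\quad\text{in }H^{2d+2}(W,\FF_p).
\end{equation}

Let $\kappa=\CC(a)$ with $a$ an indeterminate, and $\kappa'=\kappa(i)$ with $i^p=a$. Let $K$ be the fixed field of a Sylow pro-$p$ subgroup of the absolute Galois group of $\kappa(W)$. It is $p$-special, and it is a union of extensions of $\kappa(W)$ of degree prime to $p$. Put $\beta=x_1/y_1$, $b=\beta^p\in K$ and $D=(a,b)$.

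In $K$ we have $b(x_k/x_1)^p=\sum_lm_{kl}(y_l/y_1)^p$. As $(m_{kl})$ is invertible over $\ZZ$, every valuation satisfies
\[ v(b)+p\min_kv(x_k/x_1)=p\min_lv(y_l/y_1). \]
So Proposition \ref{prop:rigid} applies. Some positive power $\gamma\in\kappa'$ of $(1+\zeta i)/(1+i)$ lies in the commutator subgroup of $\SL_1(D)$, and $\gamma\ne1$. Suppose that $\gamma$ is a product of $r$ commutators. This already happens over a finite extension $K'/\kappa(W)$ of degree prime to $p$.

Write $M_p(\kappa)=\End_\kappa(\kappa')=\bigoplus_k\kappa'\sigma^k$, where $\sigma(i)=\zeta i$. Let $\mu_p$ act with weight $k$ on $\kappa'\sigma^k$; this is an action by algebra automorphisms. Let $X\subset\PP(M_p(\kappa)\oplus\kappa)^{2r}$ be the closure of
\[ \Big\{(A_k,B_k)\in\SL_p^{2r}:\ \prod_k[A_k,B_k]=\gamma\Big\}. \]
It is a projective $\mu_p$-variety over $\kappa$ of dimension at most $d$. The splitting $j\mapsto\beta\sigma$ turns our expression for $\gamma$ into an equivariant map $\operatorname{Spec}K'(\beta)\to X$.

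Let $F\subset X$ be the fixed locus. We claim that the residue field $k$ of any point of $F$ contains $\kappa'$. If all $2r$ coordinates were finite, they would lie in the commutative algebra $\kappa'\otimes k$, forcing $\gamma=1$. So one coordinate lies at infinity, where it is represented by a nonzero singular matrix $u\sigma^l$ with $u\in\kappa'\otimes k$. Thus $\kappa'\otimes k$ is not a field, which proves the claim.

Choose a smooth projective model $W'$ of $K'/\kappa$ on which the rational maps $\pi\colon W'\to W_\kappa$ and $\phi\colon W'\to X/\mu_p$ are morphisms. Put $F'=\phi^{-1}(F/\mu_p)$. On $W'\setminus F'$, the torsors $\pi^*Y$ and $\phi^*(X\setminus F)$ agree generically, hence everywhere by normality. On this open set, $\pi^*\theta$ is therefore the class of a line bundle pulled back from a quasi-projective variety of dimension at most $d$. So $\pi^*\theta^{d+1}=0$ in $\mathrm{CH}^{d+1}(W'\setminus F')$.

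It follows that $\deg(\pi)\,\theta^{d+1}\in\mathrm{CH}^{d+1}(W_\kappa)$ is the push-forward of a cycle on $F'$. By the claim, it is the push-forward of a cycle on $W_{\kappa'}$. Over $\bar\kappa$, such a cycle becomes a sum of $p$ Galois conjugates. The Galois group acts trivially on $H^*_{\text{\'et}}(W_{\bar\kappa},\FF_p)=H^*(W,\FF_p)$, so this sum has cohomology class zero. Since $p\nmid\deg\pi$, this contradicts \eqref{eq:theta}. \qed

\section{Groups with infinite TQFT}

To use Theorem \ref{thm:C}, we must detect rational points in the localized Grothendieck ring. We do this with numerical equivalence modulo $p$, following an idea from Vishik's theory of isotropic motives \cite{Vi}.

\begin{lemma}\label{lem:nu}
Let $K$ be $p$-special. There is a $\Lambda$-linear map $\nu\colon\K(\mathbf{Var}_K)[q^{-1}]\to\Lambda$ such that, for every variety $X$, we have $\nu(X)\ne0$ if and only if $X(K)\ne\varnothing$.
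\end{lemma}

\begin{proof}
For $X$ smooth, projective and irreducible, let $n_k(X)$ be the rank of the degree pairing $\mathrm{CH}_k(X)/p\times\mathrm{CH}^k(X)/p\to\FF_p$. It is finite, since cycles modulo numerical equivalence form a finitely generated group. Put $\nu(X)=\sum_kn_k(X)q^k$.

This is an additive invariant of the Chow motive with $\FF_p$-coefficients. So it satisfies the blow-up relations, and $\nu(X\times\PP^1)=(1+q)\nu(X)$. By \cite{Bi}, the group $\K(\mathbf{Var}_K)$ is presented by smooth projective varieties and the blow-up relations. Hence $\nu$ extends to a $\Lambda$-linear map, and $\deg\nu(X)\le\dim X$ for all varieties $X$.

Let $U$ be smooth, affine and irreducible, with a smooth projective compactification $\bar U$. If $U(K)\ne\varnothing$, then $\nu(U)$ is monic of degree $\dim U$. If $U(K)=\varnothing$, all closed points of $U$ have degree divisible by $p$. The same is then true on $\bar U$, because zero-cycles can be moved into $U$. So $\nu(\bar U)=0$, and $\nu(U)=0$ by induction on the dimension. Stratifying a general $X$ by such varieties proves the lemma.
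\end{proof}

We write $\cZ(C)$ for the centre of a group $C$.

\begin{lemma}\label{lem:group}
Let $G$ be as in Theorem \ref{thm:A}(ii). There are a prime $p$, a centralizer $C=\Cent_G(H)$ and a subgroup $S\cong\SL_p$ of $C$ such that $C=\cZ(C)S$ and $\cZ(C)^0\cap S=1$.
\end{lemma}

\begin{proof}
Suppose that some simple factor is not of type $A$, and let $\vartheta$ be its highest root. Let $S$ be generated by the root groups of $\pm\vartheta$, and $H$ by those of all roots of $G$ orthogonal to $\vartheta$. These two groups commute. Exactly one simple root $\alpha$ is not orthogonal to $\vartheta$, and $\langle\alpha,\vartheta^\vee\rangle=1$. So a maximal torus $T_H$ of $H$ has centralizer $\cZ(G)^0T_HS$, and $C=\cZ(G)^0\cZ(H)S$ with $\cZ(H)$ finite. Since $\alpha(\vartheta^\vee(-1))=-1$, we have $S\cong\SL_2$ and $S\cap\cZ(G)=1$. This proves the lemma with $p=2$.

Otherwise $G$ is a finite central quotient of $\tilde G=\cZ(G)^0\times\prod_k\SL_{n_k}$, and $\cZ(G)/\cZ(G)^0$ has a character $\chi$ of prime order $p$. It is nontrivial on the centre of some factor, say $\SL_n$ with $n=n_1$. Then $p\mid n$. After replacing $\chi$ by a power, it is given by $z\mapsto z^{n/p}$ on $\mu_n$.

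Let $H$ be the image of $\SL_{n-p}\times\prod_{k>1}\SL_{n_k}$, and $S$ the image of the complementary block $\SL_p\subset\SL_n$. As $H$ is connected, its centralizer can be computed in $\tilde G$. We find that $C=\cZ(C)S$, where $\cZ(C)$ is the image of
\[ \cZ(G)^0\times\{(sI_p,\,tI_{n-p}):s^pt^{n-p}=1\}\times\prod_{k>1}\mu_{n_k}. \]
Here $t$ is omitted if $n=p$. The formula $(s,t)\mapsto st^{(n-p)/p}$ extends $\chi$ to a character of $\cZ(C)$ of order $p$. This character is trivial on $\cZ(C)^0$ and faithful on the centre of $\SL_p$. Hence $S\cong\SL_p$ and $\cZ(C)^0\cap S=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
Finite generation after the stated localization would give a relation
\begin{equation}\label{eq:relation}
s(q)\,[G/G]^m\,h^r=\sum_{k<r}a_kh^k\quad\text{in }\cH_G,\qquad 0\ne s\in\Lambda,\quad a_k\in\cR_G,
\end{equation}
with $r\ge1$. Take $p,C,S$ from Lemma \ref{lem:group}. Replacing $H$ by $\Cent_G(C)$ does not change $C$, so we may assume that $\cZ(C)\subset H$. Then $C/\cZ(C)=\PGL_p$ acts on $X^H$ for every $G$-variety $X$.

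By Theorem \ref{thm:C}, choose $K$, $D$ and an element $\gamma\in\SL_1(D)$ of finite commutator length $g>r$. Taking $H$-fixed loci and twisting by $D$ respects products and scissor relations. It therefore defines a ring homomorphism $\cH_G\to\cF(C_D)$, which sends $h$ to $h_{C_D}$.

The group $C$ is a finite union of translates of $\cZ(C)^0\times S$ by central complex points. Hence $C_D(K)=\cZ(C)(K)\cdot\SL_1(D)$, and $\gamma$ also has commutator length $g$ in $C_D(K)$. Let $X_k\subset C_D^{2k}$ be the variety of expressions of $\gamma$ as a product of $k$ commutators. Then $X_g$ has a $K$-point, while $X_k$ has none for $k<g$.

Multiply \eqref{eq:relation} by $h^{g-r}$, map it to $\cF(C_D)$, and take the fibre at $\gamma$. The left side becomes $s(q)[C_D^m\times X_g]$, on which $\nu$ is nonzero by Lemma \ref{lem:nu}. The right side becomes a $\Lambda$-linear combination of varieties without $K$-points, on which $\nu$ vanishes. This contradiction proves the theorem.
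\end{proof}

\end{document}
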